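\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumerate}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\N}{{\mathrm N}}
\newcommand{\Kbar}{{\overline K}}
\newcommand{\Qlbar}{{\overline{\mathbb Q}_\ell}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\bH}{{\mathbf H}}
\newcommand{\bJ}{{\mathbf J}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fs}{{\mathfrak s}}
\newcommand{\fu}{{\mathfrak u}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
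\DeclareMathOperator{\MT}{MT}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\codim}{codim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{Tate Cycles on Smooth Projective Varieties and Primes of Small Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murty and Patankar proved that Tate classes on an Abelian variety with complex multiplication are detected by the Frobenius elements at primes of norm at most $C$, where $C$ is effective and independent of $\ell$. We prove this for every smooth projective variety over a number field. With the recent zero-free half-plane for Hecke $L$-functions, our bound is a power of the logarithm of the conductor and the discriminant. For an Abelian variety with complex multiplication, or more generally one satisfying the Mumford--Tate conjecture, we show that any one good prime of degree one suffices to conclude that a class is Tate, and we obtain a bound $C$ which does not involve the dimension.
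\end{abstract}

\maketitle

\section{Introduction and Statement of Results}\label{intro}

Let $K$ be a number field of degree $n_K$ and discriminant $d_K$, and write $G_K=\Gal(\Kbar/K)$. Let $X$ be a smooth projective variety over $K$ with good reduction outside a finite set $S$ of primes. We write $H^i_\ell(\overline X)$ for the \'etale cohomology of $X\times_K\Kbar$ with coefficients in $\Q_\ell$, and set
\[
\TT^m_\ell(X,K)=H^{2m}_\ell(\overline X)(m)^{G_K},\qquad
\TT^m_\ell(X)=\bigcup_{[K':K]<\infty}\TT^m_\ell(X,K').
\]
The elements of $\TT^m_\ell(X)$ are the Tate classes. Tate's conjecture predicts that they are linear combinations of classes of algebraic cycles.

Let $v\notin S$ be a prime not dividing $\ell$, with residue field $k_v$ of cardinality $\N v$, and let $X_v$ be the reduction of $X$. Each place $w$ of $\Kbar$ above $v$ gives a Frobenius element $\Frob_w\in G_K$, well defined modulo inertia, and a specialization isomorphism
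\[
\iota_w:H^{2m}_\ell(\overline X)(m)\longrightarrow H^{2m}_\ell(\overline{X_v})(m).
\]
We say that a class $\omega$ is \emph{fixed at $v$} if it is fixed by $\Frob_w$ for all $w\mid v$. Equivalently, $\iota_w(\omega)\in\TT^m_\ell(X_v,k_v)$ for all $w\mid v$. A class which is fixed at almost all primes lies in $\TT^m_\ell(X,K)$, by Chebotarev's theorem. We ask how many primes are really needed.

\begin{defn}
A number $C$ is a \emph{detecting bound} for $X$ in codimension $m$ if, for every prime $\ell$, each class in $H^{2m}_\ell(\overline X)(m)$ which is fixed at all $v\notin S$ with $v\nmid\ell$ and $\N v\le C$ belongs to $\TT^m_\ell(X,K)$.
\end{defn}

The difficulty is that one bound must serve for all $\ell$. Murty and Patankar \cite[Theorem 1.1]{MP} found an effective detecting bound when $X$ is an Abelian variety with complex multiplication whose endomorphisms are defined over $K$. If $d$ is the dimension and $N$ the conductor, their bound exceeds $N^{(2d)!\,16^d n_K}$. Their proof uses Hecke characters to place the Galois module generated by $\omega$ in a compatible family. No such family is known to exist for a general variety, or even for a general Abelian variety.

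Our first result removes all the hypotheses on $X$. The size of the bound depends on what is known about zeros of $L$-functions. For $\frac12\le\theta<1$, consider the statement
\begin{quote}
$\mathrm Z(\theta)$: no Hecke $L$-function of finite order, over any number field, has a zero with real part greater than $\theta$.
\end{quote}
Following work of OpenAI \cite{QRH} over $\Q(\sqrt{-3})$, Cureton and Thorner \cite{CT} proved $\mathrm Z(31/32)$, and Liu \cite[Main theorem]{Liu} proved $\mathrm Z(7/8)$. As these are recent preprints, we keep $\theta$ as a parameter, and we also give bounds which rest only on published work. Throughout, $c$ denotes a sufficiently large absolute and effective constant.

\begin{theorem}\label{general}
Let $X$ be a smooth projective variety over $K$ with good reduction outside $S$, and let $b=\dim H^{2m}_\ell(\overline X)\ge1$. Put
\[
\Delta=3|d_K|\prod_{v\in S}\N v,\qquad B=(3b)^{7b^2}.
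\]
Then $C=(n_K^{n_K}\Delta)^{cB}$ is a detecting bound for $X$ in codimension $m$. Given $\mathrm Z(\theta)$, so is
\[
C=(cB\log\Delta)^{1/(1-\theta)}.
\]
For either value of $C$ and every $\ell$, there is moreover a single prime $v\notin S$, with $v\nmid\ell$ and $\N v\le C$, such that
\begin{equation}\label{intersection}
\TT^m_\ell(X)=\bigcap_{w\mid v}\iota_w^{-1}\,\TT^m_\ell(X_v).
\end{equation}
If $X=A^r$ for an Abelian variety $A$ of dimension $d$, one may instead take $b=2d$, for all $r$ and $m$.
\end{theorem}

\begin{remark}
By \cite{Liu} we may thus take $C=(cB\log\Delta)^8$. The Generalized Riemann Hypothesis would replace $8$ by $2$. We assume neither the Tate conjecture nor the semisimplicity of the Galois action. The proof shows that, for every $\ell$, the Frobenius elements at the primes in question generate a Zariski dense subgroup of the $\ell$-adic monodromy group.
\end{remark}

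\begin{remark}
In the situation of \cite{MP} the Galois action is abelian, so the choice of $w$ above $v$ is immaterial. In general one cannot use just one arbitrarily chosen place above each prime. Let $E/\Q$ be an elliptic curve without complex multiplication, and let $C$ be given. By \cite{Serre72} we can choose $\ell>C$ so that the Galois image is $\GL_2(\Z_\ell)$ and the Frobenius polynomial at each good $p\le C$ has two distinct roots in $\FF_\ell$. Each of these Frobenius conjugacy classes then contains a diagonal matrix. These matrices all fix $\mathrm{diag}(1,-1)\in\End H^1_\ell(\overline E)\subset H^2_\ell(\overline E\times\overline E)(1)$, which is not a Tate class.
\end{remark}

We say that a prime $v$ above $p$ has \emph{degree one} if $K_v=\Q_p$. An Abelian variety $A$ of dimension $d$ has complex multiplication if $\End(A_{\Kbar})\otimes\Q$ contains a commutative semisimple algebra of dimension $2d$. For such varieties, and conjecturally for all Abelian varieties, there is no need to search for a suitable prime.

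\begin{theorem}\label{oneprime}
Let $A$ be an Abelian variety over $K$ which has complex multiplication or, more generally, satisfies the Mumford--Tate conjecture. Let $v\nmid\ell$ be any prime of degree one at which $A$ has good reduction. Then every class in $H^{2m}_\ell(\overline A)(m)$ which is fixed at $v$ lies in $\TT^m_\ell(A)$.
\end{theorem}

\begin{remark}
For $K=\Q$, every prime $p\ne\ell$ of good reduction qualifies. The condition on the degree cannot be dropped. If $E$ is the curve $y^2=x^3-x$ over $\Q(i)$ and $p\equiv3\pmod 4$, then Frobenius at the prime $(p)$ is a scalar on $H^1_\ell(\overline E)$, and so it fixes all of $H^2_\ell(\overline E\times\overline E)(1)$.
\end{remark}

\begin{remark}
When $A$ has complex multiplication defined over $K$, Theorem \ref{oneprime} is essentially a consequence of the Shimura--Taniyama formula. When $A$ does not have complex multiplication, we use Milne's rationality conjecture, proved in the preprint \cite{Rat} (see also \cite{Milne}), which builds on the work of Kisin and Zhou \cite{KZ}. It is needed only for that case of Theorems \ref{oneprime} and \ref{uniform}.
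\end{remark}

Murty and Patankar ask in \cite[Remark 1.2]{MP} how far their bound can be made uniform in $n_K$, $d_K$, $N$, $d$ and the discriminant $d_F$ of the field of complex multiplication. The next two theorems answer this: the parameters $n_K$, $d$ and $d_F$ can be removed, while $d_K$ and $N$ cannot. In both, $S$ is the set of primes of bad reduction and $N$ is the absolute norm of the conductor.

\begin{theorem}\label{uniform}
Let $A$ be as in Theorem \ref{oneprime}. Given $\mathrm Z(\theta)$, the number
\[
C=\bigl(c\log(3|d_K|N)\bigr)^{1/(1-\theta)}
\]
is a detecting bound for $A$ in every codimension. If $A$ has complex multiplication and its endomorphisms are defined over $K$, then, without using $\mathrm Z(\theta)$, so is $C=(3n_K^{n_K}|d_K|N)^c$.
\end{theorem}

\begin{theorem}\label{lower}
Let $n(q)$ denote the least quadratic non-residue modulo a prime $q$. There are a CM field $F$ of degree $12$ and two families of Abelian sixfolds $A/K$, indexed by the sufficiently large primes $q$, with $\End(A)\otimes\Q=\End(A_{\Kbar})\otimes\Q=F$, such that
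\begin{enumerate}[(a)]
\item in the first family $K$ is fixed and $\log N\asymp\log q$;
\item in the second, $n_K$ and $N$ are bounded and $\log|d_K|\asymp\log q$;
\item in both, every detecting bound in codimension $3$ is at least $n(q)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Graham and Ringrose \cite{GR} showed that $n(q)\gg\log q\log\log\log q$ for infinitely many $q$. So the exponent in Theorem \ref{uniform} cannot be lowered to $1$, and any exponent valid there is also valid for the least quadratic non-residue. We have not been able to remove the Mumford--Tate hypothesis from Theorem \ref{oneprime}. This is the only obstacle to extending the first assertion of Theorem \ref{uniform} to all Abelian varieties.
\end{remark}

\begin{remark}
The choice of $v$ in \eqref{intersection} is modelled on Serre's theory of Frobenius tori \cite{SerreRibet}. For Abelian varieties, Zywina \cite{Zywina} bounds the least prime with a maximal Frobenius torus under the Generalized Riemann Hypothesis, in terms which involve the Faltings height. We use a weaker condition, on the number of distinct Frobenius eigenvalues, and make up for it by taking $v$ of degree one. The idea of testing an $\ell$-adic condition in one finite extension of bounded degree is that of Faltings \cite[Satz 5]{Faltings83} and of the Faltings--Serre method. Achter \cite{Achter} combined it with effective Chebotarev bounds to detect complex multiplication.
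\end{remark}

Section \ref{background} collects facts about monodromy groups, and section \ref{degreeone} studies the subgroup generated by the Frobenius elements at one prime. Section \ref{least} contains the analytic estimates. The Main Lemma is proved in section \ref{mainlemma}, and the four theorems in the sections after it.

\section{Brief background on monodromy groups}\label{background}

Fix finitely many pairs of integers $(i,j)$, and let
\[
V_\ell=\bigoplus_{(i,j)}H^i_\ell(\overline X)(j),\qquad \rho_\ell:G_K\to\GL(V_\ell),\qquad b=\dim V_\ell\ge1.
\]
We use two properties of this family.
\begin{enumerate}[(a)]
\item If $v\notin S$ and $v\nmid\ell$, then $\rho_\ell$ is unramified at $v$. The characteristic polynomial $P_v$ of $\rho_\ell(\Frob_w)$, for $w\mid v$, has rational coefficients and does not depend on $\ell$ (Deligne \cite{WeilI}).
\item The representation $\rho_\ell$ is Hodge--Tate at every prime above $\ell$ (Faltings \cite{Faltings88}).
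\end{enumerate}
The monodromy group $\bG_\ell$ is the Zariski closure of $\rho_\ell(G_K)$ in $\GL(V_\ell\otimes\Qlbar)$. Its identity component $\bG_\ell^0$ is contained in the Zariski closure of the image of any open subgroup of $G_K$. We do not assume that it is reductive. By Chebotarev's theorem, the Frobenius elements at primes outside any finite set are dense in $G_K$.

An invertible matrix over a field of characteristic zero is \emph{neat} if its eigenvalues generate a torsion-free group. The Zariski closure of the group generated by a neat matrix is connected: the semisimple part generates a torus, and the unipotent part generates a connected unipotent group. The next two lemmas go back to Serre \cite{SerreRibet}.

\begin{lem}\label{connected}
Let $q$ be an odd prime and $\Lambda\subset V_q$ a $G_K$-stable lattice. If $g\in G_K$ acts trivially on $\Lambda/q\Lambda$, then $\rho_q(g)$ is neat, and $\rho_\ell(g)\in\bG_\ell^0$ for every $\ell$.
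\end{lem}

\begin{proof}
The eigenvalues of $\rho_q(g)$ lie in $1+q\overline{\Z}_q$. The logarithm is an injective homomorphism on this group, so the group is torsion-free. The elements $g$ in question form an open subgroup of $G_K$. By (a), the Frobenius elements in it at primes $v\notin S$, $v\nmid q\ell$, are neat on $V_\ell$ as well. They therefore map into $\bG_\ell^0$, and they are dense in the subgroup.
\end{proof}

\begin{lem}\label{weights}
The number $s$ of distinct weights of a maximal torus of $\bG_\ell^0$ on $V_\ell\otimes\Qlbar$ does not depend on $\ell$. Every element of $\bG_\ell^0$ has at most $s$ distinct eigenvalues, with equality on a non-empty Zariski open subset.
\end{lem}

\begin{proof}
Call this number $s_\ell$. The semisimple part of an element of $\bG_\ell^0$ lies in a maximal torus, and having at least $s_\ell$ distinct eigenvalues is an open condition. This gives the second assertion with $s_\ell$ in place of $s$. Now let $\ell'$ be another prime. Consider the $g\in G_K$ such that $\rho_\ell(g)\in\bG_\ell^0$, $\rho_{\ell'}(g)\in\bG_{\ell'}^0$, and $\rho_\ell(g)$ has $s_\ell$ distinct eigenvalues. They form a non-empty open set, which contains a Frobenius element at some $v\notin S$, $v\nmid\ell\ell'$. Hence $s_{\ell'}\ge s_\ell$ by (a), and equality follows by symmetry.
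\end{proof}

\begin{defn}
A prime $v\notin S$ is \emph{regular} if $P_v$ has exactly $s$ distinct roots and these generate a torsion-free group.
\end{defn}

This condition makes no reference to $\ell$.

\section{Frobenius elements at a prime of degree one}\label{degreeone}

All representations over $\Qlbar$ below are continuous, defined over a finite extension of $\Q_\ell$, and unramified almost everywhere. We call one Hodge--Tate if it is so at every prime above $\ell$.

\begin{lem}\label{characters}
Let $E$ be a number field.
\begin{enumerate}[(a)]
\item Let $\psi:G_E\to\Qlbar^\times$ be a Hodge--Tate character which is trivial on the decomposition group at a prime $\fp\nmid\ell$ of degree one. Then $\psi$ has finite order.
\item Let $\lambda:G_E\to\Qlbar$ be an additive character such that $\left(\begin{smallmatrix}1&\lambda\\0&1\end{smallmatrix}\right)$ is Hodge--Tate. Then $\lambda=0$.
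\end{enumerate}
\end{lem}

\begin{proof}
We view $\psi$ and $\lambda$ as characters of the id\`ele class group. Both have finite image on the local units at any prime not dividing $\ell$.

(a) By a theorem of Tate \cite[Chapter III, \S1.2 and Appendix]{SerreAbelian}, $\psi$ is locally algebraic. That is, there are integers $n_\tau$, indexed by the embeddings $\tau:E\to\Qlbar$, with $\psi(u)=\prod_\tau\tau(u)^{n_\tau}$ for all $u\in(E\otimes\Q_\ell)^\times$ close to $1$. Write $\fp^h=(a)$ with $h\ge1$. On replacing $a$ by a power, we may assume that it is close to $1$ at $\ell$, and that the local components of $\psi$ at the infinite places and at the ramified primes not dividing $\ell$ are trivial on $a$. The component at $\fp$ is trivial by hypothesis. As $\psi$ is trivial on principal id\`eles, we get
\begin{equation}\label{product}
\prod_\tau\tau(a)^{n_\tau}=1
\end{equation}
in the algebraic closure $\overline\Q$ of $\Q$ in $\Qlbar$. Let $p$ be the prime below $\fp$. Given $\tau_0$, choose $j:\overline\Q\to\overline\Q_p$ so that $j\tau_0$ induces $\fp$. Since $E_\fp=\Q_p$, no other embedding $j\tau$ induces $\fp$. So $j\tau(a)$ is a unit for $\tau\ne\tau_0$, whereas $j\tau_0(a)$ is not, and \eqref{product} forces $n_{\tau_0}=0$. Thus all the $n_\tau$ vanish, and $\psi$ factors through a ray class group.

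(b) The Hodge--Tate weights are all zero. By Sen's theorem \cite{Sen}, the inertia groups above $\ell$ then have finite image. Since $\Qlbar$ is torsion-free, $\lambda$ is everywhere unramified. It therefore factors through the class group, and so vanishes.
\end{proof}

For $v\notin S$ with $v\nmid\ell$, let $\bH_v\subset\bG_\ell$ be the Zariski closure of the group generated by the $\rho_\ell(\Frob_w)$, $w\mid v$. It is normalized by $\rho_\ell(G_K)$, and is therefore normal in $\bG_\ell$.

\begin{prop}\label{perfect}
Suppose that $v$ has degree one, and put $\bJ=\bG_\ell/\bH_v$. Then $\bJ^0$ is equal to its derived group. If $v$ is also regular, then $\bH_v\supset\bG_\ell^0$.
\end{prop}

\begin{proof}
The map $G_K\to\bJ$ is trivial on the decomposition groups above $v$. Let $G_E$ be the inverse image of $\bJ^0$. Then $v$ splits completely in $E$, so the primes of $E$ above $v$ have degree one. The image of $G_E$ is Zariski dense in $\bJ^0$.

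An algebraic representation of $\bJ^0$ gives one of the Zariski closure of $\rho_\ell(G_E)$. As a $G_E$-module, it is therefore a subquotient of a sum of tensor products of copies of $V_\ell\otimes\Qlbar$ and its dual, and so it is Hodge--Tate. Lemma \ref{characters} now shows that $\bJ^0$ has no quotient isomorphic to $\mathbb G_m$ or $\mathbb G_a$. A connected commutative linear algebraic group over $\Qlbar$ is a product of such groups. This proves the first assertion.

Suppose that $v$ is regular, and let $t\in\bH_v$ be the semisimple part of some $\rho_\ell(\Frob_w)$. Being neat, $t$ lies in a maximal torus $\bT$ of $\bG_\ell^0$. As $t$ has $s$ distinct eigenvalues, distinct weights of $\bT$ on $V_\ell\otimes\Qlbar$ take distinct values at $t$. The $\bT$-module $\Lie\bJ$ is a subquotient of $\End(V_\ell)\otimes\Qlbar$, so each of its weights is a ratio of two of those weights. But $t$ acts trivially on $\Lie\bJ$. Hence each such ratio is trivial, and $\bT$ acts trivially on $\Lie\bJ$. Thus the image of $\bT$, which is a maximal torus of $\bJ^0$, is central in $\bJ^0$. The quotient of $\bJ^0$ by this torus is unipotent, so $\bJ^0$ is nilpotent. By the first assertion it is trivial.
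\end{proof}

\section{The least prime of degree one with prescribed splitting}\label{least}

We need versions of some known estimates in which the prime has degree one and avoids both a given finite set and the divisors of $\ell$, with no dependence on $\ell$. Part (a) below follows the method of Lagarias and Odlyzko \cite{LO}; see Frei, Sofos and Widmer \cite{FSW} for the Chebotarev theorem under $\mathrm Z(\theta)$. Part (b) follows Murty \cite{Murty}, who treated $\theta=\frac12$. Bounds for non-split primes which use no zero-free half-plane are given in \cite[Theorem 4.1]{MP}, and were sharpened by Zaman \cite{Zaman}.

Let $L/K$ be a Galois extension of degree $n\ge1$. Let $\Sigma$ be a finite set of primes of $K$ containing those which ramify in $L$ and those which are ramified over $\Q$. Put
\[
M=\prod_{v\in\Sigma}\N v,\qquad R=\frac1n\log|d_L|+\log M+n_K.
\]
Given a prime $\ell$, call $v$ \emph{admissible} if $v\notin\Sigma$, $v\nmid\ell$ and $\N v$ is a prime number. Admissible primes have degree one.

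\begin{prop}\label{analytic}
Let $\sigma\in\Gal(L/K)$. The following hold with an absolute and effective constant $c_1$.
\begin{enumerate}[(a)]
\item Given $\mathrm Z(\theta)$, the element $\sigma$ is a Frobenius element at an admissible prime of norm at most $(c_1nR)^{1/(1-\theta)}$.
\item Given $\mathrm Z(\theta)$, if $n>1$ there is an admissible prime of norm at most $(c_1R)^{1/(1-\theta)}$ which does not split completely in $L$.
\item Let $E$ be the fixed field of an abelian subgroup containing $\sigma$, and let $f$ be the largest norm of the conductor of a character of $\Gal(L/E)$. Then $\sigma$ is a Frobenius element at an admissible prime of norm at most $(3Mf|d_E|n_E^{n_E})^{c_1}$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a smooth function $\phi$ supported in $[\frac12,1]$, with $0\le\phi\le1$ and $\kappa=\int\phi>0$. For a primitive Hecke character $\chi$ of finite order and conductor $\ff_\chi$ over a number field $E$, set
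\[
\Psi_E(x,\chi)=\sum_{\fa}\Lambda_E(\fa)\chi(\fa)\phi(\N\fa/x),
\]
where $\Lambda_E$ is the von Mangoldt function. Write this as a Mellin integral of $-L'/L(z,\chi)$ and move the contour to $\operatorname{Re}z=-\frac12$. Both $|L'/L(-\frac12+iy,\chi)|$ and the number of non-trivial zeros with ordinate in $[y-1,y+1]$ are $\ll\log(|d_E|\N\ff_\chi)+n_E\log(|y|+2)$, by \cite[\S\S5--6]{LO}. The zero at $z=0$ has order at most $n_E$. The Mellin transform of $\phi$ is entire and decays rapidly in vertical strips. So $\mathrm Z(\theta)$ gives, for $x\ge2$,
\begin{equation}\label{explicit}
\Psi_E(x,\chi)=\delta_\chi\kappa x+O\bigl(x^\theta(\log(|d_E|\N\ff_\chi)+n_E)\bigr),
\end{equation}
where $\delta_\chi$ is $1$ if $\chi$ is trivial and $0$ otherwise.

For $K\subset E\subset L$, call an ideal of $E$ \emph{good} if it has prime norm and lies above an admissible prime. The powers of any one prime contribute at most $\log x$ to $\sum_{\N\fa\le x}\Lambda_E(\fa)$. We apply this to the primes above $\ell$ and above the rational primes $p\le\sqrt x$. The primes above $\Sigma$ themselves contribute at most $[E:K]\log M$. Hence
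\begin{equation}\label{bad}
\sum_{\substack{\N\fa\le x\\ \fa\text{ not good}}}\Lambda_E(\fa)\ll n_E\sqrt x+[E:K]\log M\ll[E:K]R\sqrt x.
\end{equation}
If a good prime $\fp$ lies above $v$, then $\N\fp=\N v$, so a Frobenius element at $\fp$ is also one at $v$.

(a) Let $E$ be the fixed field of $\sigma$, and let $\chi$ run over the characters of $\Gal(L/E)$. Multiply \eqref{explicit} by $\overline\chi(\sigma)$ and sum over $\chi$. The conductor-discriminant formula reads $\prod_\chi|d_E|\N\ff_\chi=|d_L|$. Using it and \eqref{bad}, we find
\[
[L:E]\sum_{\substack{\fp\text{ good}\\ \Frob_\fp=\sigma}}\phi(\N\fp/x)\log\N\fp=\kappa x+O(nRx^\theta).
\]
This is positive when $x^{1-\theta}=c_1nR$ and $c_1$ is large.

(b) Suppose that all admissible primes of norm at most $x$ split completely in $L$. By \eqref{bad}, $\Psi_L(x,1)\ge n\Psi_K(x,1)-O(nR\sqrt x)$. As $\log|d_K|\le R$, it follows from \eqref{explicit} that $(n-1)x\ll nRx^\theta$. Hence $x^{1-\theta}\ll R$.

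(c) We use the following form of a theorem of Thorner and Zaman \cite[Theorem 3.1]{TZ}, which refines work of Weiss. There is an absolute and effective $c_0$ such that, for an abelian extension $L/E$ and for
\[
Q\ge\max(3,\,f|d_E|n_E^{n_E}),\qquad x\ge Q^{c_0},
\]
each element of $\Gal(L/E)$ is the Frobenius element of at least $x/(Q^{c_0}\log x)$ primes of $E$ whose norm is a prime number at most $x$. (The factor $[L:E]$, which is $Q^{O(1)}$ by \cite[\S2]{TZ}, has been absorbed into $c_0$, as have the finitely many extensions with small invariants.) Take $Q=3Mf|d_E|n_E^{n_E}$ and $x=Q^{2c_0+3}$. We get more than $Q$ such primes. At most $n_E(1+\#\Sigma)\le Q$ primes of $E$ lie above $\Sigma$ or $\ell$, so one of them is good.
\end{proof}

\section{Proof of the Main Lemma}\label{mainlemma}

The image of $\rho_3$ may have very large index in the integral points of its Zariski closure, and the eigenvalues of its elements may all be congruent modulo a high power of $3$. Nevertheless, regularity can be forced by a splitting condition in a field whose degree depends only on $b$.

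\begin{lem}[Main Lemma]\label{main}
There are a Galois extension $L/K$ of degree at most $(3b)^{6b^2}$, unramified outside $S$ and the primes above $3$, and an element $\sigma\in\Gal(L/K)$, such that
\begin{enumerate}[(a)]
\item $\rho_\ell(G_L)\subset\bG_\ell^0$ for every $\ell$;
\item every prime $v\notin S$, $v\nmid3$, at which $\sigma$ is a Frobenius element is regular.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a basis of a stable lattice in $V_3$, and put
\[
\Gamma=\rho_3(G_K)\cap(1+3M_b(\Z_3)).
\]
This is an open normal subgroup of $\rho_3(G_K)$, of index at most $3^{b^2}$. By Lemma \ref{connected}, its elements are neat and it is a Zariski dense subgroup of $\bG_3^0$. By Lemma \ref{weights}, the largest number of distinct eigenvalues of an element of $\Gamma$ is $s$.

It suffices to find an open characteristic subgroup $U_1\subset\Gamma$, of index at most $(9b^6)^{b^2}$, and a coset of $U_1$ in $\Gamma$ all of whose elements have $s$ distinct eigenvalues. Indeed, we can then take $\Gal(L/K)=\rho_3(G_K)/U_1$, and $\sigma$ to be this coset. The degree is at most $(27b^6)^{b^2}\le(3b)^{6b^2}$, part (a) follows from Lemma \ref{connected}, and part (b) holds by construction. We may assume that $\Gamma\ne1$.

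We use the following facts from \cite{DDMS}. The group $1+3M_b(\Z_3)$ is a torsion-free pro-$3$ group of rank $b^2$ (Theorem 5.2), so $\Gamma$ has rank $r\le b^2$. A pro-$3$ group of rank $r$ has a powerful open characteristic subgroup of index at most $3^{r\lceil\log_2r\rceil}$ (Theorem 3.10). Let $U\subset\Gamma$ be such a subgroup, so that
\begin{equation}\label{index}
[\Gamma:U]\le(3b^4)^{b^2}.
\end{equation}
Being torsion-free, $U$ is uniform (Theorem 4.5). Under the addition $\lim_k(x^{3^k}y^{3^k})^{3^{-k}}$ it is a free $\Z_3$-module of rank $r_0\le b^2$, and the additive and multiplicative cosets of the characteristic subgroup $U^{3^k}$ coincide (\S4.3). The matrix logarithm turns this addition into the addition of matrices. Thus $\fu=\log U$ is a free $\Z_3$-submodule of $M_b(\Z_3)$ of rank $r_0$, and $\log$ carries the cosets of $U^{3^k}$ in $U$ to the cosets of $3^k\fu$ in $\fu$.

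For a matrix $Y$ of size $b$, put
\[
D(Y)=\det\bigl(\tr Y^{i+j}\bigr)_{0\le i,j<s}.
\]
This is a polynomial in the entries of $Y$, of degree $s(s-1)<b^2$. Suppose that $Y$ has distinct eigenvalues $y_1,\dots,y_{s'}$ with multiplicities $m_1,\dots,m_{s'}$, where $s'\le s$. Then $\tr Y^{i+j}=\sum_h m_hy_h^iy_h^j$. So $D(Y)=0$ if $s'<s$, while
\[
D(Y)=\prod_hm_h\prod_{h<h'}(y_h-y_{h'})^2\ne0\qquad\text{if }s'=s.
\]
The logarithm is injective on $1+3\overline\Z_3$. So for $g\in\Gamma$, the matrix $\log g$ and all positive powers of $g$ have the same number of distinct eigenvalues. It follows that $g\in U$ has $s$ distinct eigenvalues if and only if $D(\log g)\ne0$, and that $D$ does not vanish identically on $\fu$.

Choose $Y_0\in\fu$ with $|D(Y_0)|_3$ as large as possible. In coordinates $x_1,\dots,x_{r_0}$ on $\fu\simeq\Z_3^{r_0}$, the polynomial $D/D(Y_0)$ takes values in $\Z_3$. By Newton's interpolation formula, it is a $\Z_3$-linear combination of products
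\[
\binom{x_1}{j_1}\cdots\binom{x_{r_0}}{j_{r_0}},\qquad 0\le j_i<b^2.
\]
Choose $k$ with $b^2\le3^k<3b^2$. Since $(1+T)^{3^k}\equiv1+T^{3^k}\pmod3$, the residue of $\binom xj$ modulo $3$ depends only on $x$ modulo $3^k$ when $j<3^k$. Therefore
\[
D(Y)/D(Y_0)\equiv1\pmod3\qquad\text{for all }Y\in Y_0+3^k\fu.
\]
Take $U_1=U^{3^k}$ and the coset $\exp(Y_0)U_1$. We have $[U:U_1]=3^{kr_0}\le(3b^2)^{b^2}$, which with \eqref{index} gives the required bound on the index.
\end{proof}

\section{Proof of Theorem \ref{general}}

Take $V_\ell=H^{2m}_\ell(\overline X)(m)$. For the last assertion of the theorem, where $X=A^r$, take instead $V_\ell=H^1_\ell(\overline A)$; a polarization embeds $\Q_\ell(-1)$ in $\bigwedge^2V_\ell$. In both cases $G_K$ acts on $H^{2m}_\ell(\overline X)(m)$ through an algebraic representation of $\bG_\ell$. The invariants of $\bG_\ell$ form $\TT^m_\ell(X,K)$, and those of $\bG_\ell^0$ form $\TT^m_\ell(X)$.

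Let $L$ and $\sigma$ be as in the Main Lemma, and let $n=[L:K]$. Then $n\log(3n)\ll B$. Let $\Sigma$ consist of $S$, the primes above $3$ and the primes ramified over $\Q$. By Minkowski's theorem $n_K\ll\log\Delta$, and hence $\log M\ll\log\Delta$. By Hensel's bound, the exponent of the different of $L/K$ at a prime $\mathfrak P$ of ramification index $e$ is at most $e-1+\operatorname{ord}_{\mathfrak P}(e)$. As $e$ divides $n$, the different divides $n\prod_{v\in\Sigma}v$. So
\[
|d_L|\le(|d_K|\,M\,n^{n_K})^n,\qquad nR\ll B\log\Delta.
\]
If $E$ is the fixed field of a cyclic subgroup of $\Gal(L/K)$, then $f|d_E|\le|d_L|$ and $n_E\le nn_K$, whence
\[
\log(3Mf|d_E|n_E^{n_E})\ll B\log(n_K^{n_K}\Delta).
\]
Now fix $\ell$. By parts (a) and (c) of Proposition \ref{analytic}, for either value of $C$, every element of $\Gal(L/K)$ is a Frobenius element at an admissible prime of norm at most $C$.

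Let $\bH$ be the Zariski closure of the group generated by all $\rho_\ell(\Frob_w)$, with $w$ above an admissible prime of norm at most $C$. The element $\sigma$ supplies a regular prime $v$ among these, so $\bH\supset\bH_v\supset\bG_\ell^0$ by Proposition \ref{perfect}. By Lemma \ref{main}(a), the group $\bG_\ell/\bG_\ell^0$ is a quotient of $\Gal(L/K)$, so $\bH$ meets every component of $\bG_\ell$. Thus $\bH=\bG_\ell$, and $C$ is a detecting bound.

It remains to prove \eqref{intersection} for this $v$. The left side is clearly contained in the right. If $\omega$ lies in the right side, then for each $w\mid v$ it is fixed by a positive power of $t=\rho_\ell(\Frob_w)$. Since $t$ is neat, it generates the same algebraic group as this power, so $t$ fixes $\omega$. Hence $\omega$ is fixed by $\bH_v\supset\bG_\ell^0$, and is a Tate class. \qed

\section{Proof of Theorem \ref{oneprime}}

Take $V_\ell=H^1_\ell(\overline A)$ and $\bJ=\bG_\ell/\bH_v$. It suffices to show that $\bJ^0$ is trivial. If $A$ has complex multiplication, then $\bG_\ell^0$ is commutative, and this follows at once from Proposition \ref{perfect}.

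For the general case, fix an embedding $\Kbar\subset\C$ and a place $w\mid v$, and let $p=\N v$. Put $W=\End H^1(A(\C),\Q)$, and let $W_\ell$, $W_p$ and $W_{\rm dR}$ be the corresponding $\ell$-adic, $p$-adic and de Rham spaces. Let $\fg\subset W$ be the Lie algebra of the Mumford--Tate group $\MT(A)$. The Mumford--Tate conjecture says that $\bG_\ell^0=\MT(A)_{\Qlbar}$. Let $\pi$ be the Frobenius endomorphism of $A_v$, and let $\Ad\pi$ denote conjugation by its action on $H^1$. We need three facts.

\begin{enumerate}[(i)]
\item Each Hodge class $a\in\End W$ has \'etale components $a_\ell$, $a_p$ and a de Rham component $a_{\rm dR}$ defined over $\Kbar$. The group $G_K$ acts on the $\Q$-space of Hodge classes, compatibly with these components (Deligne \cite[2.9, 2.11]{DeligneHodge}). The $p$-adic comparison isomorphism takes $a_p$ to $a_{\rm dR}$ (Blasius \cite{Blasius}).
\item The representation $W_p$ is crystalline at $v$. As $K_v=\Q_p$, its filtered $\varphi$-module is $W_{\rm dR}\otimes_KK_v$ with the linear map $\varphi=\Ad\pi$. This module is weakly admissible \cite{Fontaine}. In particular, no non-zero vector of $\mathrm{Fil}^1$ is fixed by $\varphi$, since it would span a submodule with Newton number $0$ and positive Hodge number.
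\item Let an Abelian variety over $\Kbar$ have good reduction at $w$. The pairing of the specialization of a Hodge class with a product of divisor classes on the reduction, of complementary degree, is a rational number. It is the same in $\ell$-adic and in crystalline cohomology \cite{Rat}.
\end{enumerate}
A polarization identifies a Hodge class $a\in\End W$ with one in $(H^1)^{\otimes4}(2)\subset H^4(A^4)(2)$. It identifies $\pi^j$ and $\pi^{-j}$ with rational divisor classes on $A_v^2$, and the pairing it defines on $H^1$ is given by cup product with a power of its own class. So (iii) shows that
\begin{equation}\label{trace}
\tr(a\circ\Ad\pi^j)\in\Q\qquad(j\in\Z),
\end{equation}
with the same value in the $\ell$-adic and crystalline realizations.

Suppose that $\bJ^0\ne1$. It is a quotient of a reductive group, and so is semisimple by Proposition \ref{perfect}. Consider the non-abelian simple ideals of $\fg\otimes\Qlbar$ which are not contained in $\Lie\bH_v$. Their sum is stable under $\bG_\ell$ and maps isomorphically to $\Lie\bJ$. Hence $\Ad\pi$ is the identity on each of them. Let $\fs$ be one of them, and let $\fm$ be the $\Q$-simple ideal of $\fg$ with $\fs\subset\fm\otimes\Qlbar$. We shall show that $\Ad\pi$ is the identity on the crystalline realization of $\fm$, and that this contradicts (ii).

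The form $\tr(xy)$ on $W$ is non-degenerate on $\fm$. Let $e\in\End W$ be the orthogonal projection onto $\fm$; it is a Hodge class. The algebra $F=\End_{\MT(A)}(\fm)$ is a number field, and the primitive idempotents of $F\otimes\Qlbar$ cut out the simple ideals of $\fm\otimes\Qlbar$. Composing with $e$, we regard the elements of $F$ as Hodge classes in $\End W$. By \eqref{trace}, for each $j$ there is $z_j\in F$ with
\[
\tr(a_\ell\circ\Ad\pi^j)=\operatorname{Tr}_{F/\Q}(az_j)\qquad(a\in F).
\]
Extend this identity linearly to $F\otimes\Qlbar$, and apply it to the idempotent of $\fs$. If this idempotent corresponds to the embedding $\tau$, we get $\tau(z_j)=\dim\fs$. So $z_j$ is the rational number $\dim\fs$. Taking $a$ to be the identity of $F$ and passing to the crystalline realization, we obtain
\begin{equation}\label{crystrace}
\tr(e_{\rm dR}\circ\Ad\pi^j)=[F:\Q]\dim\fs=\dim\fm\qquad(j\in\Z).
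\end{equation}

Next, let $g$ lie in the decomposition group at $w$. By (i), $g(e)$ is a Hodge class. Its $\ell$-adic component is the orthogonal projection onto $\Ad\rho_\ell(g)(\fm\otimes\Q_\ell)$. The image of $g(e)$ is therefore an ideal of $\fg$, of the same dimension as $\fm$, whose extension to $\Qlbar$ contains $\fs$. This ideal must be $\fm$, and so $g(e)=e$. By (i), $e_{\rm dR}$ is then defined over $K_v$ and commutes with $\varphi$.

By \eqref{crystrace}, $\varphi$ is unipotent on the image of $e_{\rm dR}$. It is also semisimple, because $\pi$ is central in the semisimple algebra $\End(A_v)\otimes\Q$. Hence $\varphi$ is the identity on this image, and (ii) shows that the image meets $\mathrm{Fil}^1$ trivially. So the Hodge structure $\fm$, which has weight zero, satisfies $\mathrm{Fil}^1\fm_\C=0$. By Hodge symmetry it is of type $(0,0)$, and therefore $\MT(A)$ acts trivially on it. This is impossible, as $\fm$ is not abelian. \qed

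\section{Proof of Theorem \ref{uniform}}

Take $V_\ell=H^1_\ell(\overline A)$. Let $\Sigma$ consist of the primes of bad reduction and the primes ramified over $\Q$, so that $M\le|d_K|N$. Fix $\ell$, and let $\bH$ be the Zariski closure of the group generated by the images of the Frobenius elements at admissible primes of norm at most $C$. There is at least one such prime, by Proposition \ref{analytic} applied to the trivial extension. The preceding section then gives $\bH\supset\bG_\ell^0$. Thus $\bG_\ell/\bH$ is the Galois group of a finite extension $L/K$, in which all admissible primes of norm at most $C$ split completely. We must show that $L=K$.

We first bound the ramification of $L$. Let $v$ be any prime of $K$, let $f_v$ be the exponent of the conductor of $A$ at $v$, and let $G_v^u$ $(u>-1)$ be the ramification groups in the upper numbering. Choose an odd prime $q$ with $v\nmid q$. Then
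\[
f_v=\int_{-1}^\infty\codim V_q^{G_v^u}\,du.
\]
The integrand is a non-increasing function with non-negative integer values, so $\rho_q(G_v^u)=1$ for $u>f_v-1$. By Lemma \ref{connected}, the kernel of $\rho_q$ acts trivially on $L$. So $G_v^u$ acts trivially on $L$ for $u>f_v-1$. By the same integral formula, the Artin conductor of any representation $\eta$ of $\Gal(L/K)$ has exponent at most $f_v\dim\eta$ at $v$. In particular $L/K$ is unramified outside $\Sigma$, its one-dimensional characters have conductors of norm at most $N$, and the regular representation gives
\[
|d_L|\le(|d_K|N)^{[L:K]}.
\]

Hence $R\ll\log(3|d_K|N)$, and Proposition \ref{analytic}(b) shows that $L=K$ for the first value of $C$. If $A$ has complex multiplication and its endomorphisms are defined over $K$, then $\rho_\ell(G_K)$ is abelian. In that case Proposition \ref{analytic}(c), with $E=K$ and $f\le N$, shows that $L=K$ for the second value of $C$. \qed

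\section{Proof of Theorem \ref{lower}}

Let $F_0$ be a totally real sextic field whose normal closure has Galois group $S_6$, and put $F=F_0(i)$. The only proper CM subfield of $F$ is $\Q(i)$. Choose a CM type of $F$ with three embeddings above each embedding of $\Q(i)$. It is not induced from $\Q(i)$, so an Abelian variety $A_0$ of this type with multiplication by $\mathcal O_F$ is absolutely simple, with endomorphism algebra $F$. By the choice of type, the space of Weil classes
\[
\Omega=\bigwedge\nolimits^6_{\Q(i)}H^1(A_0(\C),\Q)\subset H^6(A_0(\C),\Q)
\]
consists of Hodge classes. So $\Omega_\ell=\Omega\otimes\Q_\ell(3)$ consists of Tate classes \cite{DeligneHodge}. Fix $\ell$. Choose a number field $K_0$ containing $i$ over which $A_0$, its endomorphisms and these classes are defined, and over which $A_0$ has good reduction everywhere \cite{SerreTate}.

For a non-zero integer $a$, let $A_a/K_0$ be the twist of $A_0$ by the Kummer character of $a^{1/4}$, taken with values in $\langle i\rangle\subset\mathcal O_F^\times$. As $F$ is commutative, the endomorphisms of $A_a$ are still defined over $K_0$. The variety $A_a$ has good reduction away from $2a$. The automorphism $i$ acts on $\Omega$ by $i^6=-1$. So for the twist $A_a$, the group $G_{K_0}$ acts on $\Omega_\ell$ through the quadratic character attached to $\sqrt a$.

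Let $q$ be a large prime and $q^*=(-1)^{(q-1)/2}q$. For the first family, take $K=K_0$ and $A=A_{q^*}$. The conductor has exponent $12$ at the primes above $q$. Its exponents above $2$ are bounded, because a $2$-adic field has only finitely many extensions of degree at most $4$. Hence $\log N\asymp\log q$.

For the second family, fix a prime $r$ with $\sqrt r\notin K_0$. Take $K=K_0(\sqrt{rq^*})$, and let $A$ be the base change of $A_r$ to $K$. Then $n_K=2n_{K_0}$ and $\log|d_K|\asymp\log q$. The bad primes divide $2r$, and there are only finitely many possibilities for the completions of $K$ at these primes, so $N$ is bounded. Also $K(\sqrt r)=K(\sqrt{q^*})$. This field differs from $K$, since $K/K_0$ ramifies above $q$ and $K_0(\sqrt r)/K_0$ does not.

In both families, then, $G_K$ acts on $\Omega_\ell$ through the non-trivial character of $K(\sqrt{q^*})/K$. Every rational prime $p<n(q)$ splits in $\Q(\sqrt{q^*})$. So a non-zero class in $\Omega_\ell$ is fixed at every prime $v\nmid\ell$ of good reduction with $\N v<n(q)$, and yet it does not lie in $\TT^3_\ell(A,K)$. \qed

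\begin{thebibliography}{99}

\bibitem{Achter} J. Achter, \emph{Detecting complex multiplication}, arXiv:math/0602115.

\bibitem{Blasius} D. Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, in: Motives, Proc. Sympos. Pure Math. 55, Part 2, Amer. Math. Soc., 1994, 293--308.

\bibitem{CT} Cureton and Thorner, \emph{A quasi-Riemann hypothesis for Dedekind zeta functions}, Axiom Math, preprint, hexagon:2610.00200v2 (2026).

\bibitem{WeilI} P. Deligne, \emph{La conjecture de Weil I}, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{DeligneHodge} P. Deligne, \emph{Hodge cycles on abelian varieties}, in: Lecture Notes in Math. 900, Springer, 1982, 9--100.

\bibitem{DDMS} J. D. Dixon, M. P. F. du Sautoy, A. Mann and D. Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge University Press, 1999.

\bibitem{Faltings83} G. Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983), 349--366.

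\bibitem{Faltings88} G. Faltings, \emph{$p$-adic Hodge theory}, J. Amer. Math. Soc. 1 (1988), 255--299.

\bibitem{Fontaine} J.-M. Fontaine, \emph{Repr\'esentations $p$-adiques semi-stables}, Ast\'erisque 223 (1994), 113--184.

\bibitem{FSW} C. Frei, E. Sofos and M. Widmer, \emph{Some applications of the quasi-Riemann hypothesis to class groups and small generators of number fields}, arXiv:2610.18491.

\bibitem{GR} S. W. Graham and C. J. Ringrose, \emph{Lower bounds for least quadratic non-residues}, in: Analytic Number Theory, Progr. Math. 85, Birkh\"auser, 1990, 269--309.

\bibitem{KZ} M. Kisin and R. Zhou, \emph{Strongly compatible systems associated to semistable abelian varieties}, arXiv:2505.02165.

\bibitem{LO} J. C. Lagarias and A. M. Odlyzko, \emph{Effective versions of the Chebotarev density theorem}, in: Algebraic Number Fields, Academic Press, 1977, 409--464.

\bibitem{Liu} B. Liu, \emph{Zero-free half-planes for Hecke $L$-functions over number fields and Quasi-Riemann Hypothesis}, arXiv:2610.26835.

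\bibitem{Milne} J. S. Milne, \emph{On the Hodge, Tate, and standard conjectures for abelian varieties}, arXiv:2612.32557.

\bibitem{Murty} V. K. Murty, \emph{The least prime which does not split completely}, Forum Math. 6 (1994), 555--565.

\bibitem{MP} V. K. Murty and V. M. Patankar, \emph{Tate cycles on Abelian varieties with complex multiplication}, arXiv:1304.3811.

\bibitem{Rat} OpenAI, \emph{Milne's rationality conjecture for abelian varieties}, preprint (2026), github.com/openai/math.

\bibitem{QRH} OpenAI, \emph{The Quasi-Riemann Hypothesis: a zero-free half-plane $\operatorname{Re}s>7/8$}, preprint (2026), github.com/openai/math.

\bibitem{Sen} S. Sen, \emph{Lie algebras of Galois groups arising from Hodge--Tate modules}, Ann. of Math. 97 (1973), 160--170.

\bibitem{SerreAbelian} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem{Serre72} J.-P. Serre, \emph{Propri\'et\'es galoisiennes des points d'ordre fini des courbes elliptiques}, Invent. Math. 15 (1972), 259--331.

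\bibitem{SerreRibet} J.-P. Serre, \emph{Lettres \`a Ken Ribet du 1/1/1981 et du 29/1/1981}, \OE uvres IV, no. 133, Springer, 2000.

\bibitem{SerreTate} J.-P. Serre and J. Tate, \emph{Good reduction of abelian varieties}, Ann. of Math. 88 (1968), 492--517.

\bibitem{TZ} J. Thorner and A. Zaman, \emph{An explicit bound for the least prime ideal in the Chebotarev density theorem}, Algebra Number Theory 11 (2017), 1135--1197.

\bibitem{Zaman} A. Zaman, \emph{The least unramified prime which does not split completely}, arXiv:1704.03451.

\bibitem{Zywina} D. Zywina, \emph{An effective open image theorem for abelian varieties}, arXiv:1910.14171.

\end{thebibliography}

\end{document}
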